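# Low-temperature law for the trace distance indicator of quantum phase transitions in free-fermion systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the trace distance $D$ between a Gibbs state and the product of its two block marginals, a quantity proposed on numerical grounds as a finite-temperature indicator of quantum phase transitions. For every quadratic fermion Hamiltonian, we prove that $-\ln(1-D)$ equals the third Rényi entropy of the thermofield double state at a raised temperature. The error is at most an absolute constant times the rank of the coupling between the blocks. As examples, we treat chains near a critical point of central charge $c$ and the XY chain with staggered field and coupling. At criticality, $1-D$ is found to be of order $[T\ln(1/T)]^{2c/9}$. The crossovers in size, gap and magnetic field are also obtained up to constant factors.

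## 1. Introduction

A quantum phase transition (QPT) is a singularity of the ground state, whereas every measurement takes place at a positive temperature $T$ [1]. Indicators that work for thermal states and need no order parameter are therefore valuable, and quantum discord [2] and the fidelity [3] have both been used in this way. Luo and Xu [4] proposed the trace distance $D$ between the Gibbs state and the product of its block marginals, averaged over a density matrix renormalization group (DMRG) sweep. On chains of 150 sites they observed abrupt changes of $D$ at the phase boundaries. They left its scaling behavior as an open question.

Analytic work has mostly concerned entropic quantities. The thermal mutual information of free fermions has been analyzed rigorously [5,6], and conformal field theory gives the Rényi entropies of the thermofield double state [7,8]. Trace distances between subsystem states have been computed by replica methods [9], and extensive discrimination exponents are known for translation-invariant quasi-free states [10]. Closest to our problem is the replica calculation of Kudler-Flam [11]. It gives $\frac c3\frac{2-\alpha}{3-2\alpha}\ln\beta+O(1)$ for the Petz–Rényi mutual information of fixed order $\alpha$ at inverse temperature $\beta=1/T$. Combined with the inequalities quoted there, it places $1-D$ between $T^{c/4}$ and $T^{c/8}$. Optimizing the Chernoff bound over $\alpha$ suggests the exponent $2c/9$. However, this gives only an upper bound, and the optimum lies at $\alpha\to0$, where the replica remainder is not controlled.

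In this paper we prove matching upper and lower bounds on $1-D$ for all quadratic fermion systems, at any size and temperature, with or without disorder. As a first example we consider chains near a conformal critical point, for which

$$
1-D\asymp\max\{T\ln(1/T),\ 1/\ell,\ m\}^{2c/9}.\tag{1}
$$

Here $\ell$ is the length of the shorter block, $m$ is the gap scale, and $\asymp$ means that the ratio of the two sides lies between positive constants. To our knowledge, neither the thermal exponent nor the logarithm has been established before. As a second example we take the staggered chain of Ref. [4] at its free-fermion point. We show that the reported jump is real in the limit of infinite size and zero temperature, and we find the law by which temperature broadens it.

## 2. Trace distance approach for quadratic Hamiltonians

Consider finitely many fermion modes with Majorana operators $\gamma_a$, divided into a system block $S$ and an environment block $E$. We set

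$$
H=\tfrac14\sum_{ab}h_{ab}\gamma_a\gamma_b,\qquad \rho=\frac{e^{-\beta H}}{\operatorname{Tr}e^{-\beta H}},\qquad \tilde\rho=\rho_S\otimes\rho_E,\qquad D=\tfrac12\|\rho-\tilde\rho\|_1,\tag{2}
$$

where $h$ is imaginary and antisymmetric. Let $P_S,P_E$ be the one-particle projectors on the blocks, let $\Sigma=P_S-P_E$, and let $r\ge1$ be an upper bound on the rank of $P_ShP_E$. We abbreviate

$$
t_\tau=\tanh(\tau h/2),\quad \chi_\tau=\operatorname{sech}(\tau h/2),\quad A_0=\tfrac12(A+\Sigma A\Sigma),\quad V(A)=A_0-A=\tfrac12[\Sigma,A]\Sigma .
$$

Both $\rho$ and $\tilde\rho$ are Gaussian [12], with correlation matrices $C_\beta=\frac12(1-t_\beta)$ and $(C_\beta)_0$. This also covers an open spin chain that becomes quadratic under the Jordan–Wigner transformation and is cut at one bond. Indeed, its marginals commute with the block parities, so the strings drop out.

The thermofield double at inverse temperature $\tau$ is the purification given by the vectorization of $e^{-\tau H/2}$. Its correlation matrix is the projector

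$$
\hat C_\tau=\tfrac12(1-t_\tau\otimes\mathsf Z-\chi_\tau\otimes\mathsf Y),\tag{3}
$$

where $\mathsf Z,\mathsf Y$ are Pauli matrices. Let $\nu$ run over the eigenvalues of the $S$ block of $\hat C_\tau$. The third Rényi entropy of this state across the cut is

$$
\mathcal R(\tau)=\tfrac14\sum_\nu f_3(\nu),\qquad f_n(\nu)=-\ln[\nu^n+(1-\nu)^n].\tag{4}
$$

Our main result is the following. *There is an absolute constant $\kappa$ such that, for every $h$, every bipartition and every $\beta>0$,*

$$
\Big|\ln\frac1{1-D}-\mathcal R(\beta_*)\Big|\le\kappa r,\qquad \beta_*=\frac{\beta}{1+\mathcal R(\beta)/r}.\tag{5}
$$

The proof has three steps. We first turn the rank condition into commutator estimates. We then evaluate the Chernoff function uniformly in its order, and finally show that the Chernoff bound is attained up to a factor $e^{O(r)}$. In this section the constants in $\lesssim$ and $O(\cdot)$ are absolute.

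For the first step we use the Schatten quantity $\mathcal N(A)=\operatorname{Tr}|A|^{1/4}$. It is subadditive [13] and satisfies

$$
\mathcal N(A_1AA_2)\le(\|A_1\|\|A_2\|)^{1/4}\mathcal N(A),\qquad \|A\|_1\le\|A\|^{3/4}\mathcal N(A).
$$

The use of such quasi-norms for non-smooth functions of correlation matrices follows Ref. [6].

Call a function $\phi$ on the real line *regular* if it is a smooth function of $w=(x-i)/(x+i)$ on the whole unit circle, and write $\phi=\sum_n\phi_nw^n$. Schwartz functions are regular. Suppose that $h'$ is Hermitian and $h-h'$ has rank at most $2r$. Then $w(\tau h)^n-w(\tau h')^n$ has rank at most $2|n|r$ and norm at most 2. Hence

$$
\mathcal N\big(\phi(\tau h)-\phi(\tau h')\big)\lesssim r\sum_n|n|\,|\phi_n|^{1/4}.\tag{6}
$$

The sum is bounded on bounded sets of $C^9$ functions on the circle. Taking $h'=\Sigma h\Sigma$ gives the same bound for $[\Sigma,\phi(\tau h)]$. This is an elementary case of Peller's estimates for Hankel operators [14], and it holds for bounded $h$ in infinite dimension too.

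Now let $\tau\le\beta$, $L=1+\ln(\beta/\tau)$, $\delta=t_\beta-t_\tau$ and $g=(\tau h+i)^{-1}$. We claim that

$$
\mathcal N([\Sigma,\chi_\tau])+\mathcal N(\chi_\tau[\Sigma,t_\tau])\lesssim r,\qquad \mathcal N([\Sigma,\delta])\lesssim rL,\qquad \|\tau hg\,[\Sigma,\delta]\|_1\lesssim r.\tag{7}
$$

The first bound follows from (6) and $\chi_\tau[\Sigma,t_\tau]=[\Sigma,\chi_\tau t_\tau]-[\Sigma,\chi_\tau]t_\tau$. For the second, telescope

$$
\delta=\sum_{0\le j\le\log_2(\beta/\tau)}d_j(2^j\tau h),\qquad d_j(x)=\tanh(\lambda_jx/2)-\tanh(x/2),\quad 1\le\lambda_j\le2,
$$

and apply (6) to each term. The same decomposition writes $\tau h\delta$ as $\sum_j2^{-j}\,(x\,d_j)(2^j\tau h)$. Thus $\|\tau h\delta\|\lesssim1$ and $\|[\Sigma,\tau h\delta]\|_1\lesssim r$. Since $[\Sigma,g]$ has rank at most $2r$ and norm at most 2, the third bound follows from

$$
\tau hg[\Sigma,\delta]=[\Sigma,g](\tau h\delta+i\delta)+g[\Sigma,\tau h\delta].
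$$

These estimates show that $\mathcal R$ varies slowly. A rotation of the Pauli matrices makes $1-2\hat C_\tau$ off-diagonal, with entries $U(\tau h)$ and $U(\tau h)^\dagger$, where $U(x)=\tanh(x/2)+i\operatorname{sech}(x/2)$. The nonzero numbers $\nu(1-\nu)$ are the squared singular values of $P_E\hat C_\tau P_S$, and $\nu^3+(1-\nu)^3=1-3\nu(1-\nu)$. Therefore

$$
\mathcal R(\tau)=\Phi(U(\tau h)),\qquad \Phi(A)=-\tfrac14\operatorname{Tr}\ln\Big(1-\tfrac3{16}\big|[\Sigma,A]\big|^2\Big).\tag{8}
$$

The function $-\frac14\ln(1-\frac3{16}y^2)$ has slope below one on $[0,2]$. Mirsky's inequality, which bounds the summed differences of ordered singular values by the trace norm of the difference [15], then gives $|\Phi(A)-\Phi(A')|\le\|[\Sigma,A-A']\|_1$ for contractions. With (7) we obtain

$$
|\mathcal R(\tau)-\mathcal R(\tau')|\lesssim r\,\big(1+|\ln(\tau/\tau')|\big).\tag{9}
$$

In the second step we study the Chernoff function $Q_\alpha=\operatorname{Tr}\rho^\alpha\tilde\rho^{1-\alpha}$. We will show that, for $0<\alpha\le1/8$ and $\tau=\alpha\beta$,

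$$
\ln Q_\alpha=-\tfrac14\sum_\nu f_{3-2\alpha}(\nu)+O(r),\tag{10}
$$

where the $\nu$ belong to $\hat C=\hat C_\tau$. It is essential that the error is uniform as $\alpha\to0$.

For $0\le A\le1$ write $\bar A=1-A$ and

$$
M(A)=A^\alpha A_0^{1-\alpha}+\bar A^\alpha\bar A_0^{1-\alpha}.
$$

Quadratic Hamiltonians obey the product rule $(\operatorname{Tr}e^{-H_1}e^{-H_2})^2=\det(1+e^{-h_1}e^{-h_2})$ [16], which gives $Q_\alpha^2=\det M(C_\beta)$. On the doubled space put $C=\frac12(1-t_\beta\otimes\mathsf Z)=C_\beta\oplus\bar C_\beta$, so that $\det M(C)=Q_\alpha^4$.

The two projectors $\hat C$ and $P_S$ split the space into common invariant subspaces of dimension one or two. On the former, $M(\hat C)=1$. On the latter, $\hat C$ projects on $(\sqrt\nu,\sqrt{1-\nu})$ and $\hat C_0=\operatorname{diag}(\nu,1-\nu)$, so the determinant of $M(\hat C)$ is $\nu^{3-2\alpha}+(1-\nu)^{3-2\alpha}$. Equation (10) is therefore a comparison of $\det M(C)$ with $\det M(\hat C)$.

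Put $X(A)=A_0^{1-\alpha}-A^{1-\alpha}$. Then $M(A)=1+A^\alpha X(A)+\bar A^\alpha X(\bar A)$. On $[0,1]$ we have $0\le x^{1-\alpha}-x\le\alpha$, so $\|X(A)-V(A)\|\le\alpha$. Using $V(\bar A)=-V(A)$, $\|V(A)\|\le\frac12$ and $\|A^\alpha-\bar A^\alpha\|\le1$, we get

$$
\|M(A)-1\|\le\tfrac12+2\alpha\le\tfrac34 .
$$

Both matrices thus have inverses of norm at most 4. Since $|\det(1+A)|\le e^{\|A\|_1}$, it suffices to prove $\|M(C)-M(\hat C)\|_1\lesssim r$. We decompose

$$
\begin{aligned}
M(C)-M(\hat C)={}&(C^\alpha-\hat C)X(\hat C)+(\bar C^\alpha-1+\hat C)X(1-\hat C)\\
&+C^\alpha[X(C)-X(\hat C)]+\bar C^\alpha[X(\bar C)-X(1-\hat C)].
\end{aligned}\tag{11}
$$

Let $\chi=\chi_\tau\otimes1$, which commutes with $C$ and $\hat C$, and let

$$
F=C-\hat C=\tfrac12(\chi_\tau\otimes\mathsf Y-\delta\otimes\mathsf Z).
$$

Since $|\delta|\le\chi_\tau$, we can write $F=\chi F'=F'\chi$ with $\|F'\|\le1$. A Fermi factor $f=(1+e^{\beta\epsilon})^{-1}$ obeys $0\le f^\alpha-f\le e^{-\tau|\epsilon|}$. So the two left factors in the first line of (11) are also of the form $A\chi$ with $\|A\|\le2$. By (7), with $L=1+\ln(1/\alpha)$,

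$$
\mathcal N(\chi V(\hat C))\lesssim r,\qquad \mathcal N(V(F))+\mathcal N(V(C)\chi)\lesssim rL.\tag{12}
$$

We now use the representation

$$
x^{1-\alpha}=\int_0^\infty\frac{x}{x+y}\,d\pi(y),\qquad d\pi(y)=\frac{\sin\pi\alpha}{\pi}\,y^{-\alpha}dy .
$$

Let $G,G_0,\hat G,\hat G_0$ be the contractions $y(A+y)^{-1}$ for $A=C,C_0,\hat C,\hat C_0$. The integrand of $\chi X(\hat C)$ is

$$
\chi(\hat G-\hat G_0)=y^{-1}\hat G\,\chi V(\hat C)\,\hat G_0 .
$$

It has norm at most one. By (12), its trace norm is $O(ry^{-1/4})$ for $y\le1$ and $O(r/y)$ for $y\ge1$. Integration gives $\|\chi X(\hat C)\|_1\lesssim r$. The same holds with $1-\hat C$ in place of $\hat C$, so the first line of (11) has trace norm $O(r)$.

For the second line, $X(C)-X(\hat C)-V(F)=\int Z_y\,d\pi(y)$, where

$$
Z_y=(\hat G_0-G_0)-(\hat G-G)-\frac{V(F)}{1+y}.
$$

The resolvent identity turns the two brackets into $y^{-1}(G_0F_0\hat G_0-GF\hat G)$. Writing $F_0=F+V(F)$ and applying the identity again, we find

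$$
Z_y=\frac{G_0V(F)\hat G_0}{y}-\frac{V(F)}{1+y}-\frac{G_0\,V(C)\chi\,GF'\hat G_0+GF'\hat G\,\chi V(\hat C)\,\hat G_0}{y^2}.\tag{13}
$$

By its definition, $\|Z_y\|\le3$. For $y\le1$, Eqs. (12) and (13) then give $\|Z_y\|_1\lesssim rLy^{-1/2}$. For $y\ge1$, both $G_0$ and $\hat G_0$ are within $1/y$ of the identity, so $\|Z_y\|_1\lesssim rLy^{-2}$. Hence

$$
\|X(C)-X(\hat C)-V(F)\|_1\lesssim\alpha rL\lesssim r .
$$

The complementary matrices obey the same bound with $F$ replaced by $-F$.

Up to trace norm $O(r)$, the second line of (11) therefore equals $(C^\alpha-\bar C^\alpha)V(F)$. Each Fermi factor satisfies

$$
|f^\alpha-(1-f)^\alpha|\le1-e^{-\tau|\epsilon|}\le\sqrt2\,\Big|\frac{\tau\epsilon}{\tau\epsilon+i}\Big| .
$$

The first and third bounds in (7) now show that this remaining term has trace norm $O(r)$. This proves (10).

In the third step we pass from $Q_\alpha$ to $D$. Let $\rho$ and $\tilde\rho$ have eigenvalues $p_i,q_j$ and eigenvectors $u_i,\tilde u_j$. Define the probability distributions $p_{ij}=p_i|\langle u_i|\tilde u_j\rangle|^2$ and $q_{ij}=q_j|\langle u_i|\tilde u_j\rangle|^2$, so that $Q_\alpha=\sum q\,(p/q)^\alpha$. The inequalities of Nussbaum and Szkoła [17] and of Audenaert et al. [18] state that

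$$
\tfrac12\sum\min(p,q)\le1-D\le Q_\alpha\qquad(0\le\alpha\le1).\tag{14}
$$

By the monotonicity of Rényi entropies and of $\ell^n$ norms, $f_n/(n-1)$ is nonincreasing in $n$ and $f_n/n$ is nondecreasing. Thus

$$
(1-\alpha)f_3\le f_{3-2\alpha}\le(1-\tfrac23\alpha)f_3 .
$$

Set $a=r/(r+\mathcal R(\beta))$ and $\mathcal R_*=\mathcal R(a\beta)=\mathcal R(\beta_*)$. Equation (9) gives $a\mathcal R_*=r(1-a)+O\big(ra(1+\ln(1/a))\big)$. So $a\mathcal R_*\lesssim r$ always, and $a\mathcal R_*\ge r/2$ when $a$ is below an absolute constant $a_0$. Combining (9) and (10), there is an absolute $\kappa_1$ such that, for $k\ge1/8$ and $ka\le1/8$,

$$
\tfrac23ka\mathcal R_*-\kappa_1r(1+|\ln k|)\le\ln Q_{ka}+\mathcal R_*\le\kappa_1r(1+k).\tag{15}
$$

Taking $k=1/8$ in (14) and (15) gives $1-D\le e^{-\mathcal R_*+O(r)}$.

For the opposite bound, fix an absolute $k\ge1$ with $k/3-\kappa_1(1+\ln k)\ge2\kappa_1+1$. Suppose first that $a\le\min\{a_0,1/(16k)\}$. Then (15) gives $Q_{ka}\ge2Q_a$. The terms with $p<q$ contribute at most $Q_a$ to $Q_{ka}$, so the Cauchy–Schwarz inequality yields

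$$
\tfrac12Q_{ka}\le\sum_{p\ge q}q\,(p/q)^{ka}\le\Big(Q_{2ka}\sum_{p\ge q}q\Big)^{1/2}.
$$

By (14) and (15),

$$
1-D\ge\frac{Q_{ka}^2}{8Q_{2ka}}\ge e^{-\mathcal R_*-O(r)}.
$$

For the remaining values of $a$ we have $\mathcal R(\beta)\lesssim r$, so $Q_{1/8}\ge e^{-O(r)}$ by (9) and (10). Jensen's inequality gives $Q_{1/2}\ge Q_{1/8}^4$, and Cauchy–Schwarz gives $Q_{1/2}^2\le2\sum\min(p,q)$. Hence $1-D\ge\frac14Q_{1/8}^8\ge e^{-O(r)}$. Since $\mathcal R_*\ge0$, the proof of (5) is complete.

It is instructive to compare (5) with what the squared fidelity $\mathcal F$ of $\rho$ and $\tilde\rho$ provides. For a pure state of any system, interacting or not, $\mathcal F=\operatorname{Tr}\rho_S^3$. The standard inequalities [19] then give $\frac12\operatorname{Tr}\rho_S^3\le1-D\le\operatorname{Tr}\rho_S^3$, which explains the Rényi index three. For mixed states they give only $\mathcal F/2\le1-D\le\sqrt{\mathcal F}$, leaving a factor of two in the exponent. Equation (5) removes this factor and reveals the shift from $\beta$ to $\beta_*$. Heuristically, for bounded $r$, a test with error $e^{-\mathcal R}$ can rely only on modes whose thermal excitation probability is below that error, that is, on energies above $T\mathcal R$.

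## 3. Chains near a conformal critical point

As a first example, we consider a translation-invariant Majorana chain of finite range with Bloch matrix $h_c(k)$. Locally in $k$, its eigenvalues and rank-one eigenprojectors can be chosen analytic [20]. We assume that the branches vanish at $4c$ nodes, counted with multiplicity. Node $j$ has momentum $k_j$, projector $\Pi_j$ and slope $v_j\ne0$, and $c$ is the central charge.

Let $h_\infty$ be a translation-invariant chain of the same range with $\|h_\infty-h_c\|\le m\le1$. We assume that it has no spectrum in $(-\theta m,\theta m)$ for some fixed $\theta>0$. The critical case $m=0$ is included. We take for $h$ the restriction of $h_\infty$ to an open chain of $N$ cells, cut so that the shorter block has $\ell$ cells. Constants now depend only on $h_c$, $\theta$ and the range.

With $\Lambda=\min\{\ell,1/m\}$, we will show that

$$
\mathcal R(\tau)=\tfrac{2c}9\ln\big(1+\min\{\tau,\Lambda\}\big)+O(1).\tag{16}
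$$

The coefficient agrees with the field-theoretic result of Refs. [7,8].

The function $U(x)-\frac2\pi\arctan x$ is regular. By (6) and (8), $\mathcal R(\tau)=\Psi(K_\tau)+O(1)$, where

$$
\Psi(K)=-\tfrac12\ln\det\big(1-\tfrac34K^\dagger K\big),\qquad K_\tau=P_S\tfrac2\pi\arctan(\tau h)P_E=\frac1\pi\int_{|\omega|>1/\tau}P_S\frac1{h-i\omega}P_E\,d\omega .\tag{17}
$$

The integrand has rank at most $r$ and norm $O(\omega^{-2})$. Like $\Phi$, the functional $\Psi$ is Lipschitz in trace norm on contractions.

We first remove the ends of the chain. Extend $h$ to the line by deleting from $h_\infty$ the couplings that cross the two ends. Let $\vartheta=\max\{0,1-|x|/\ell\}$, where $x$ is the position relative to the cut. The operator $h\vartheta-\vartheta h_\infty$ has norm $O(1/\ell)$. So do the commutators of $h$ and $h_\infty$ with the Lipschitz functions $\vartheta$ and $\Sigma(1-\vartheta)$.

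Let $W$ be the difference of the two resolvents at $i\omega$. The resolvent identity shows that $\vartheta W$, $W\vartheta$ and $[\Sigma(1-\vartheta),W]$ have norm $O(1/(\ell\omega^2))$. The same then holds for $[\Sigma,W]$. As the ranks in (17) are bounded, replacing $h$ by $h_\infty$ changes $K_\tau$ by $O(\tau/\ell)$ in trace norm. Similarly, replacing $h_\infty$ by $h_c$ changes it by $O(m\tau)$. For $\tau\le\Lambda$ we may therefore use the infinite critical chain.

Label the cells on either side by their distances $x,y\in\{\frac12,\frac32,\dots\}$ from the cut, and put $e_k=(e^{ikx})_x$. For $\operatorname{Im}k>0$ we have $\|e_k\|^2=1/(2\sinh\operatorname{Im}k)$. For bounded $\operatorname{Im}k$, differentiation in $k$ gives

$$
\|e_ke_k^T-e_{k'}e_{k'}^T\|_1\lesssim\frac{|k-k'|}{(\operatorname{Im}k)^2}\qquad\text{if }|k-k'|\le\tfrac12\operatorname{Im}k.\tag{18}
$$

The integrand of (17) has the kernel $\int\frac{dk}{2\pi}e^{ik(x+y)}(h_c(k)-i\omega)^{-1}$. Fix a small $\eta>0$ such that the nodes are the only zeros of $\det h_c(k)$ in $|\operatorname{Im}k|\le2\eta$, and then fix a small $\omega_0>0$. Frequencies above $\omega_0$ contribute $O(1)$ in trace norm.

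For $|\omega|\le\omega_0$, move the contour to $\operatorname{Im}k=\eta$, where the integral has bounded trace norm. Each node with $s=\omega/v_j>0$ gives a pole at $k_j+is+O(\omega^2)$, with matrix residue $\Pi_j/v_j+O(\omega)$. By (18), dropping these corrections costs $O(1)$ in trace norm at each frequency. Hence, for $\tau\ge1/\omega_0$ and up to bounded trace norm, $K_\tau$ is the sum of the operators

$$
K^{(j)}=\pm\frac i\pi\,\Pi_j\otimes\int_{s_j^-}^{s_j^+}e_{k_j+is}\,e_{k_j+is}^T\,ds,\qquad s_j^-=\frac1{\tau|v_j|},\quad s_j^+=\frac{\omega_0}{|v_j|}\le1.\tag{19}
$$

Different nodes contribute independently, as in the localization principle for Hankel operators [21]. If $k_j=k_l$ with $j\ne l$, the projectors are orthogonal. Otherwise the overlap of $e_{k_j+is}$ and $e_{k_l+is'}$ is at most $1/|2\sin\frac{k_j-k_l}2|$, and so

$$
\|K^{(j)\dagger}K^{(l)}\|_1+\|K^{(j)}K^{(l)\dagger}\|_1\lesssim\frac{(s_j^+s_l^+)^{1/2}}{|\sin\frac{k_j-k_l}2|}.\tag{20}
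$$

Each $K^{(j)}$ is a contraction by Hilbert's inequality. When (20) is bounded, $1-\frac34K_\tau^\dagger K_\tau$ and $\prod_j(1-\frac34K^{(j)\dagger}K^{(j)})$ differ by $O(1)$ in trace norm, and both have bounded inverses. Thus $\Psi(K_\tau)=\sum_j\Psi(K^{(j)})+O(1)$.

The nonzero singular values of $K^{(j)}$ are the eigenvalues of the Gram kernel $[2\pi\sinh\frac{s+s'}2]^{-1}$ on $L^2(s_j^-,s_j^+)$. This kernel differs from the Carleman kernel $[\pi(s+s')]^{-1}$ by a function analytic near $[0,1]^2$, which has bounded trace norm. The classical substitution $s=e^u$ turns the Carleman operator into convolution with $[2\pi\cosh(u/2)]^{-1}$ on an interval of length $L_j=\ln(s_j^+/s_j^-)$. The Fourier transform of this function is $\operatorname{sech}\pi\xi$.

We evaluate the determinant by Kac's method [22]. The convolution kernel is positive and bounded, with unit integral and finite first absolute moment. The trace of the $n$-th power is an integral over closed walks, and confinement to the interval removes at most the total length of the walk from the allowed starting points. That trace is therefore $\frac{L_j}{2\pi}\int\operatorname{sech}^n\pi\xi\,d\xi+O(n)$. Summing the logarithmic series gives

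$$
\Psi(K^{(j)})=-\frac{L_j}{4\pi}\int_{-\infty}^{\infty}\ln\big(1-\tfrac34\operatorname{sech}^2\pi\xi\big)d\xi+O(1)=\frac{L_j}{18}+O(1).\tag{21}
$$

Here we used $-\int\ln(1-\sin^2\varphi\operatorname{sech}^2u)\,du=2\varphi^2$ at $\varphi=\pi/3$, which is verified by differentiating in $\varphi$. Adding the $4c$ nodes proves (16) for $\tau\le\Lambda$.

It remains to show that $\mathcal R$ saturates for $\tau>\Lambda$. By (8), it suffices to bound $\|[\Sigma,U(\tau h)-U(\Lambda h)]\|_1$.

Suppose that $\Lambda=\ell$, and let $S$ be the shorter block. Since $|U(\tau x)-U(\ell x)|\le2\operatorname{sech}(\ell x/2)$, the norm in question is at most $8\|P_S\chi_\ell\|_1$. We apply (6) twice, first to decouple $S$ and then to close it into a ring. This gives

$$
\|P_S\chi_\ell\|_1\le\sum_k\operatorname{tr}\operatorname{sech}\big(\ell h_\infty(k)/2\big)+O(1),
$$

where $k$ runs over the $\ell$ momenta of the ring. The sum is bounded, because the nodes have nonzero slopes and $m\ell\le1$.

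Suppose instead that $\Lambda=1/m$. The open chain differs from a ring by an operator of bounded rank, so it has $O(1)$ eigenvalues in $(-\theta m,\theta m)$. On the rest of its spectrum, $U(\tau h)-U(h/m)$ equals $\phi(h/m)$ with

$$
\phi(x)=(1-\zeta(x))\,[U(\tau mx)-U(x)].
$$

Here $\zeta$ is a smooth bump supported in $(-\theta,\theta)$ and equal to one near zero. For $\tau m\ge1$ these functions form a bounded set of Schwartz functions, so (6) applies. This completes the proof of (16).

We now insert (16) into (5) for $\beta\ge2$, which gives $\beta_*\asymp\beta/\ln(2+\min\{\beta,\Lambda\})$. If $\Lambda\ge\sqrt\beta$, then $\beta_*\asymp\beta/\ln\beta$. Otherwise both $\beta_*$ and $\beta/\ln\beta$ exceed a constant times $\Lambda$. In either case, *Eq. (1) holds for all $0<T\le1/2$, uniformly in $N$, $\ell$ and $m$.*

For $c<9/2$ the factor $\ell^{-2c/9}$ can be averaged over the cuts. The sweep average $\bar D$ of Ref. [4], taken for the full Gibbs state, then obeys

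$$
1-\bar D\asymp\max\{T\ln(1/T),\ 1/N,\ m\}^{2c/9}.\tag{22}
$$

For instance, the Ising chain $H=-\sum_l(\sigma_l^x\sigma_{l+1}^x+\lambda\sigma_l^z)$ has $c=1/2$ and $m=2|\lambda-1|$, so its exponent is $1/9$. The exponent of the gapless XX chain is $2/9$. Equation (22) answers the finite-size scaling question of Ref. [4] for the trace distance in these models.

## 4. Spin-1/2 chain with staggered field and coupling

Our second example is the chain studied in Refs. [4,23], at zero Ising anisotropy:

$$
H=-\sum_l\Big[\frac{J+(-1)^lj}{2}\big(\sigma_l^x\sigma_{l+1}^x+\sigma_l^y\sigma_{l+1}^y\big)+\big(B+(-1)^lb\big)\sigma_l^z\Big].\tag{23}
$$

We fix $J>|j|$ and $b$, with $(b,j)\ne(0,0)$. The chain is gapless between the critical fields $B_1=\sqrt{b^2+j^2}$ and $B_2=\sqrt{b^2+J^2}$. The Fermi velocity vanishes at both boundaries, so Eq. (1) does not describe these transitions. Define the depth inside the gapless phase by

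$$
\mu=\max\big\{0,\ \min(|B|-B_1,\ B_2-|B|)\big\}.
$$

We will show that, *for all $B$, all $T>0$ and every cut with $\ell\ge\max\{1,\beta\}$,*

$$
1-D\asymp\Big[\frac{\ln(2+\mu/T)}{1+\mu/T}\Big]^{2/9},\tag{24}
$$

*with constants that depend only on $J$, $j$ and $b$.* By (5), it suffices to prove

$$
\mathcal R(\tau)=\tfrac29\ln(1+\mu\tau)+O(1)\qquad(\tau\le\ell).\tag{25}
$$

A spin flip allows us to take $B\ge0$. We choose the unit cell so that the cut lies between cells. The removal of the ends in Section 3 is uniform in $B$, so we work with the infinite chain. An on-site change of basis gives $h=\mathsf h\oplus(-\mathsf h)$, where $\mathsf h=\mathsf h_0-2B$. The traceless $2\times2$ Bloch matrix of $\mathsf h_0$ satisfies

$$
\mathsf h_0(k)^2=\epsilon(k)^2=4b^2+2J^2+2j^2+2(J^2-j^2)\cos k .
$$

Its bands are $\pm[2B_1,2B_2]$. Let $\theta_0$ be a small constant.

Suppose first that $\mu\tau\le1/\theta_0$. Each band of $\tau\mathsf h$ then lies in $[-2/\theta_0,\infty)$ or in $(-\infty,2/\theta_0]$. On either half-line, $\frac2\pi\arctan x$ agrees with a fixed regular function, obtained by adding a smooth step of height $\pm2$ outside that half-line. The two band projectors are fixed Schwartz functions of $\mathsf h_0$. Equation (6) and the Leibniz rule therefore give $\|K_\tau\|_1\lesssim1$, which proves (25) in this range.

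For $\mu\tau>1/\theta_0$, the bound just proved controls the frequencies above $\theta_0\mu$ in (17). At the remaining frequencies put $z=2B+i\omega$, so that

$$
(\mathsf h_0(k)-z)^{-1}=\frac{\mathsf h_0(k)+z}{\epsilon(k)^2-z^2}.
$$

The Fermi momentum $k_F\in(0,\pi)$ is defined by $\epsilon(k_F)=2B$. It satisfies

$$
\sin^2k_F=\frac{4(B_2^2-B^2)(B^2-B_1^2)}{(J^2-j^2)^2}\asymp\mu,\qquad v=|\epsilon'(k_F)|\asymp\sqrt\mu .
$$

Closing the contour in the upper half-plane picks up a single pole, located where

$$
\cos k=\cos k_F+\frac{4iB\omega-\omega^2}{2(J^2-j^2)}.
$$

Within a distance of order $\mu$ from $\cos k_F$, the inverse cosine is analytic and its second derivative is $O(\mu^{-3/2})$. The pole is therefore at

$$
k=\pm k_F+is+O(\omega^2\mu^{-3/2}),\qquad s=|\omega|/v,
$$

and the two signs correspond to the two signs of $\omega$.

The matrix residue is $-(\mathsf h_0(k)+z)/[2(J^2-j^2)\sin k]$. It equals the upper-band projector at $\pm k_F$ divided by $\epsilon'(\pm k_F)$, with relative error $O(|\omega|/\mu)$. By (18), the displacement of the pole causes a relative error of the same size. The leading term has trace norm $O(1/(vs))=O(1/|\omega|)$. The error is thus $O(1/\mu)$ at each frequency, and $O(1)$ after integration over $|\omega|\le\theta_0\mu$.

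We arrive at (19) with nodes $\pm k_F$ in each of the two orthogonal sectors $\pm\mathsf h$. The limits are $s^-=1/(v\tau)$ and $s^+=\theta_0\mu/v\lesssim\sin k_F$, so (20) is bounded uniformly in $\mu$. Equation (21) gives $\mathcal R(\tau)=\frac4{18}\ln(\theta_0\mu\tau)+O(1)$. This proves (25), and hence (24).

For $\beta\ge1$ and $N\ge\beta^2$, the cuts with $\ell<\beta$ form a fraction $O(T)$ of a sweep, so the sweep average also obeys (24). Taking $N\to\infty$ and then $T\to0$, we see that $D$ tends to one inside the gapless phase. It stays uniformly below one in the gapped phases and on their boundaries. In this limit the jump reported in Ref. [4] is real and lies exactly at $B_1$ and $B_2$. At positive temperature, $1-D$ remains of order one throughout the window $\mu\lesssim T$, and becomes small only for $\mu\gg T$.

## 5. Summary

We have determined the trace distance indicator for all quadratic fermion systems. The quantity $1-D$ is given by the thermofield-double entropy through Eq. (5), up to a factor $e^{O(r)}$. Near a conformal critical point this yields the joint scaling law (1) in temperature, size and gap, with exponent $2c/9$ and a logarithmic correction. For the staggered chain it yields the uniform crossover (24) through both transitions.

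The results concern the full Gibbs state rather than a truncation to a few DMRG target states, and they do not determine the constant prefactors. The finite-temperature proof uses Gaussianity, so it does not cover the interacting chains also considered in Ref. [4]. We conjecture that Eq. (1) extends to interacting conformal critical points without marginal perturbations. Since $\mathcal R$ is directly accessible in matrix product state purifications, such systems offer a natural test of this conjecture.

## References

[1] S. Sachdev, *Quantum Phase Transitions*, Cambridge University Press, 1999.

[2] T. Werlang, C. Trippe, G. A. P. Ribeiro, G. Rigolin, Phys. Rev. Lett. 105 (2010) 095702.

[3] P. Zanardi, L. Campos Venuti, P. Giorda, Bures metric over thermal state manifolds and quantum criticality, arXiv:0707.2772.

[4] D.-W. Luo, J.-B. Xu, Quantum phase transition by employing trace distance along with the density matrix renormalization group, arXiv:1609.01835.

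[5] H. Bernigau, M. J. Kastoryano, J. Eisert, Mutual information area laws for thermal free fermions, arXiv:1301.5646.

[6] H. Leschke, A. V. Sobolev, W. Spitzer, arXiv:1605.04429; A. V. Sobolev, arXiv:1609.02068.

[7] J. Dubail, Entanglement scaling of operators: a conformal field theory approach, arXiv:1612.08630.

[8] T. Barthel, One-dimensional quantum systems at finite temperatures can be simulated efficiently on classical computers, arXiv:1708.09349.

[9] J. Zhang, P. Ruggiero, P. Calabrese, Subsystem trace distance in quantum field theory, arXiv:1901.10993.

[10] G. Maróti-Zareczky, M. Mosonyi, Rényi divergences and binary state discrimination error exponents for fermionic quasi-free states, arXiv:2605.31379.

[11] J. Kudler-Flam, Rényi mutual information in quantum field theory, arXiv:2211.01392.

[12] I. Peschel, J. Phys. A 36 (2003) L205.

[13] C. A. McCarthy, Israel J. Math. 5 (1967) 249.

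[14] V. V. Peller, *Hankel Operators and Their Applications*, Springer, 2003.

[15] R. Bhatia, *Matrix Analysis*, Springer, 1997.

[16] M. Fagotti, P. Calabrese, J. Stat. Mech. (2010) P04016.

[17] M. Nussbaum, A. Szkoła, Ann. Statist. 37 (2009) 1040.

[18] K. M. R. Audenaert et al., Phys. Rev. Lett. 98 (2007) 160501.

[19] C. A. Fuchs, J. van de Graaf, IEEE Trans. Inf. Theory 45 (1999) 1216; M. A. Nielsen, I. L. Chuang, *Quantum Computation and Quantum Information*, Cambridge University Press, 2000.

[20] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966, Chapter II.

[21] A. Pushnitski, D. Yafaev, J. Funct. Anal. 270 (2016) 3591.

[22] M. Kac, Duke Math. J. 21 (1954) 501.

[23] J. Hide, Y. Nakata, M. Murao, Phys. Rev. A 85 (2012) 042303.
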